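\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\cK}{\mathcal K}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\HH}{\mathbb H}
\newcommand{\VV}{\mathbb V}
\newcommand{\DD}{\mathbb D}
\newcommand{\EE}{\mathbb E}
\newcommand{\Id}{\mathrm{Id}}
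\newcommand{\mean}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Stabilization with one degree of freedom]{Stabilization and steering of a fluid-solid system, by a deformation of the solid with one degree of freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a solid immersed in a three-dimensional Navier--Stokes fluid, whose shape depends on a single real parameter. By Purcell's scallop theorem such a solid cannot swim in the absence of inertia. We prove that, with inertia, one parameter suffices to stabilize the whole state. For every smooth solid and container, every smooth equilibrium, stable or not, and every decay rate, there are a localized mode of deformation and a causal feedback law which locally stabilize the velocities, the position, the orientation and the shape. In a fluid near rest, such a self-propelled solid can be guided along any collision-free path and parked at its end. The proof rests on a boundary layer construction in which each frequency of the scalar control produces an independently prescribed streaming flow.
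\end{abstract}

\maketitle

\section{Introduction}

A deformable solid occupies at time $t$ a domain $\cS(t)$ inside a container $\cO\subset\R^3$. A viscous incompressible fluid of unit density fills $\cF(t)=\cO\setminus\overline{\cS(t)}$. The equations of motion are
\begin{align}
&\p_tu+(u\cdot\nabla)u-\nu\Delta u+\nabla p=f,\qquad \dv u=0\qquad\text{in }\cF(t),\label{ns}\\
&u=u_b\quad\text{on }\p\cO,\qquad u=u_\cS\quad\text{on }\p\cS(t),\label{bc}\\
&\frac{d}{dt}\int_{\cS(t)}\rho_\cS\,u_\cS\cdot r=\int_{\p\cS(t)}\sigma(u,p)n\cdot r+\langle\cW(g),r\rangle\qquad\text{for all }r\in\cR.\label{newton}
\end{align}
Here $\cR$ is the six-dimensional space of rigid velocity fields, so that \eqref{newton} expresses the balance of linear and angular momentum. The stress is $\sigma(u,p)=2\nu D(u)-p\,\mathrm I$, where $D(u)$ is the symmetric gradient. The normal $n$ points into the fluid, and $\nu,\rho_\cS$ are positive constants. The data $f$ and $u_b$ are smooth and independent of time. The load $\cW$ is a smooth function of the position $g\in SE(3)$ and may represent a mooring. The solid is \emph{self-propelled} when $\cW=0$.

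The shape depends on one real parameter. We fix a divergence-free field $V\in C_c^\infty(\R^3;\R^3)$, called the \emph{mode}, and denote its flow by $\Phi_s$. If $\cS$ is the reference solid, then
\begin{equation}\label{kin}
\cS(t)=g(t)\Phi_{s(t)}(\cS),\qquad u_\cS\big(g(t)\Phi_{s(t)}(y),t\big)=\p_t\big(g(t)\Phi_{s(t)}(y)\big),\quad y\in\overline\cS .
\end{equation}
The unknowns are $(u,p,g)$, and the control is the scalar function $s$. We make the following hypotheses.
\begin{description}
\item[A1] $\cO$ and $\cS$ are smooth bounded domains, $\overline\cS\subset\cO$, and $\cF=\cO\setminus\overline\cS$ is connected.
\item[A2] The system has a smooth stationary solution $(u_e,p_e)$ with $g=\Id$ and $s=0$. It may be large and unstable.
\item[A3] $\Gamma$ is an open subset of $\p\cS$ whose normal vectors span $\R^3$.
\end{description}
The solid will be deformed only near $\Gamma$. Any neighborhood of a point of nonzero Gauss curvature satisfies \textbf{A3}, so every solid has arbitrarily small sets $\Gamma$ of this kind.

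The initial data are $g(0)$, $g'(0)$ and a divergence-free field $u(0)\in H^1(\cF(0))$ satisfying \eqref{bc}, with $s(0)=s'(0)=0$. We fix a smooth extension $\bar u_e$ of $u_e$ to $\overline\cO$ and a norm on affine maps, and measure the distance to the equilibrium by
\[
N(t)=\|u(t)-\bar u_e\|_{H^1(\cF(t))}+|g'(t)|+|g(t)-\Id|+|s(t)|+|s'(t)| .
\]

\subsection{The main results and the methods}

Strong solutions for prescribed deformations were constructed in \cite{SSTT} in dimension two and in \cite{CourtEx} in dimension three. Court \cite{Court} proved that, near rest, deformations of a self-propelled solid can make the \emph{velocities} decay at any exponential rate. His deformations range over an infinite-dimensional set, the resulting law is not causal, and the final position and shape are not controlled. Our first result removes these restrictions, at an arbitrary equilibrium.

\begin{theorem}\label{th1}
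Assume \textbf{A1}--\textbf{A3}. Let $\lambda>0$, $T>0$, and let $\mathcal N$ be a neighborhood of $\Gamma$ in $\R^3$. There exist a mode $V$ supported in $\mathcal N$, a feedback law for $s$ with sampling period $T$, and constants $\delta_0,C>0$ with the following property. If $N(0)\le\delta_0$, the closed-loop system \eqref{ns}--\eqref{kin} has a unique global strong solution, and
\begin{equation}\label{decay}
N(t)\le Ce^{-\lambda t}N(0)^{1/2}\qquad\text{for all }t\ge0 .
\end{equation}
\end{theorem}

The law reads finitely many functionals of the state at the beginning of each period, and these determine the stroke for that period (Definition \ref{deffb}).

When $f=0$, $u_b=0$ and $\cW=0$, every position $g_*$ of the solid gives a state of rest. We denote by $N_{g_*}$ the corresponding distance, obtained by replacing $(\bar u_e,\Id)$ with $(0,g_*)$.

\begin{theorem}\label{th2}
Assume \textbf{A1}, \textbf{A3} and $f=0$, $u_b=0$, $\cW=0$. Let $\cK\subset SE(3)$ be a compact set of positions $g_*$ such that $g_*(\overline\cS)\subset\cO$ and $\cO\setminus g_*(\overline\cS)$ is connected.
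\begin{enumerate}
\item In Theorem \ref{th1}, the mode $V$ and the constants $\delta_0,C$ can be chosen the same for all the states of rest $g_*\in\cK$.
\item Let $\bar g:[0,1]\to\cK$ be continuous and let $\epsilon_*>0$. If $N_{\bar g(0)}(0)$ is small enough, then finitely many of these feedback laws, applied one after the other, produce a global strong solution such that
\[
\sup_{t\ge0}\big(|g(t)-\bar g(\vartheta(t))|+|s(t)|\big)\le\epsilon_*,\qquad N_{\bar g(1)}(t)=O(e^{-\lambda t}),
\]
for some continuous nondecreasing surjection $\vartheta:[0,\infty)\to[0,1]$.
\end{enumerate}
\end{theorem}

Theorem \ref{th2} fails in the two classical limit models. In a Stokes fluid, or in a potential flow with zero impulse, a solid with one shape parameter returns to its initial position whenever it returns to its initial shape \cite{Purcell,MC}. Nor can the theorems be obtained by linearization, because at rest the linearized system has six conserved quantities. These also show that the exponent $1/2$ is optimal for the strong norms used in the proof (Proposition \ref{propopt}). Note that the results are local with respect to the velocities, and that the mode is constructed after $\lambda$, $T$ and the equilibrium (or $\cK$) have been fixed.

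The idea is as follows. The mode is a sum of standing waves on $\Gamma$, with wavelengths of order $\eps$, and $s$ oscillates at the frequencies $l/\eps^2$, $l=1,\dots,L$. The linear response of the fluid is then confined to a layer of width $\eps$. The quadratic response has a nonzero mean, which acts on the rest of the system as a boundary control would. Every wave is excited at every frequency, but its contribution depends on the ratio of the frequency to the square of its wave number. We compute this dependence and use it to assign an arbitrary effective control to each frequency. A unique continuation argument shows that these controls reach all the slowly decaying directions, including the position and the orientation.

Let us compare with earlier work. Swimmers with several shape parameters are known to track arbitrary trajectories in a Stokes fluid \cite{LM} and in a potential flow \cite{CM}, where the dynamics reduces to ordinary differential equations. For the Navier--Stokes equations, Cannarsa and Khapalov \cite{CK} proved local controllability results for a swimmer represented by forces distributed in the fluid. Galdi, Muha and Rado\v sevi\'c \cite{GMR} characterized the net motion, at second order, of a non-rotating body with a prescribed periodic deformation. Unstable two-dimensional flows were stabilized through a beam on the wall in \cite{FNR}. Delay \cite{Delay} did so through a structure with finitely many parameters, whose accelerations are the controls, assuming a unique continuation property. These two works rely on the linearized system, for which the number of actuators cannot be smaller than the geometric multiplicity of an unstable eigenvalue \cite{BT}. We know of no published result on the stabilization of the position of a deformable self-propelled solid in a Navier--Stokes fluid, with any number of parameters.

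Several ideas are borrowed. Propulsion by small surface waves goes back to Taylor \cite{Taylor} and, with inertia, to Tuck \cite{Tuck}; the mean flow is known as steady streaming \cite{Riley}. Computations and formal expansions show that a reciprocal swimmer may reverse its direction as the Reynolds number of the oscillation varies \cite{Dom,Derr}. Oscillations are used to prescribe quadratic expressions in \cite{Nash} and, for the control of fluids, in \cite{AS}. The recovery of lost directions by a power series expansion is due to Coron and Cr\'epeau \cite{CC}. The weighted size of the state in section \ref{secfb} is modeled on that of Coron, Rivas and Xiang \cite{CRX}, and periodically updated feedback laws are classical for nonholonomic systems \cite{MS}. The main new ingredient is Theorem \ref{thmode}.

\subsection{Plan}
Section \ref{secdef} fixes the notation. In section \ref{secchange} the system is transported to a fixed domain. Section \ref{seclin} deals with the linearized operator and its adjoint. The mode is constructed in section \ref{secmode} and the feedback law in section \ref{secfb}. Theorems \ref{th1} and \ref{th2} are deduced in section \ref{secconc}. Three technical lemmas are proved in the appendices.

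\section{Definitions and notation}\label{secdef}

We write $[V,Y]=(V\cdot\nabla)Y-(Y\cdot\nabla)V$. The symbol $O(\eps^\infty)$ means $O(\eps^m)$ for every $m$. The density $\rho$ equals $\rho_\cS$ in the solid and $1$ in the fluid. A Euclidean structure on $\cR$ identifies this space with its dual.

\subsection{Functional framework for the unknowns}
Let $L^2_\sigma$ be the space of divergence-free fields of $L^2(\cF)$ tangent to $\p\cF$, let $\mathbb P$ be the orthogonal projection onto it, and let $H^1_\sigma=L^2_\sigma\cap H^1_0(\cF)$. We set
\begin{gather*}
\HH=L^2_\sigma\times\cR\times\cR,\qquad \VV=H^1_\sigma\times\cR\times\cR,\qquad \DD=(H^2(\cF)\cap H^1_\sigma)\times\cR\times\cR,\\
\EE(I)=L^2(I;\DD)\cap H^1(I;\HH)\hookrightarrow C(\overline I;\VV),\qquad \EE=\EE(0,T).
\end{gather*}
In section \ref{secchange} the state is encoded by an element $\bv(t)\in\VV$ which vanishes at the equilibrium. A solution is \emph{strong} if $\bv\in\EE(I)$ for bounded intervals $I$.

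\subsection{The control}
We fix an open set $\cU$ with $\overline\cS\subset\cU\Subset\cO$, and consider only modes supported in $\cU$. A \emph{stroke} is a function $s\in C_c^\infty(0,T)$.

\begin{remark}
The motions \eqref{kin} obey the physical constraints imposed in \cite{Court}. Let $\bar y(s)$ be the barycenter of $\Phi_s(\cS)$, with $\bar y(0)=0$, and let $I(s)$ be the inertia matrix about this point. Define rotations by $\mathbf Q(0)=\mathrm I$ and
\[
\mathbf Q'(s)x=\mathbf Q(s)(\Omega(s)\wedge x),\qquad \Omega(s)=-I(s)^{-1}\int_\cS\rho_\cS(\Phi_s-\bar y)\wedge\p_s(\Phi_s-\bar y).
\]
Then $X^*=\mathbf Q(s)(\Phi_s-\bar y(s))$ is a volume-preserving diffeomorphism which carries neither linear nor angular momentum. The motion \eqref{kin} is $X^*$ followed by a rigid motion, which equals $g$ whenever $s=0$.
\end{remark}

\subsection{Definition of the feedback laws}
\begin{definition}\label{deffb}
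A \emph{feedback law with sampling period $T$} consists of a bounded operator $P$ of finite rank on $\HH$, strokes $s_1,\dots,s_L$, and a continuous map $c:\ran P\to\R^L$ with $c(0)=0$. The control is
\begin{equation}\label{law}
s(t)=\sum_{l=1}^Lc_l\big(P\bv(mT)\big)\,s_l(t-mT)\qquad\text{for }t\in I_m=(mT,(m+1)T),\ m\in\mathbb N.
\end{equation}
\end{definition}
Such a law is causal, and the solid has its reference shape at every sampling time.

\section{Change of variables and change of unknowns}\label{secchange}

\subsection{The change of variables}
As in \cite{Tak}, cutting off a vector potential gives a linear map $r\mapsto\tilde r$ from $\cR$ to divergence-free fields of $C_c^\infty(\cO)$, with $\tilde r=r$ near $\overline\cU$. For small $q\in\cR$, the time-one flow $\Psi_q$ of $\tilde q$ coincides on $\cU$ with the rigid motion $\exp q$. We write $g(t)=\exp q(t)$ and set
\[
X(\cdot,t)=\Psi_{q(t)}\circ\Phi_{s(t)} .
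\]
This is a volume-preserving diffeomorphism of $\cO$, equal to the identity near $\p\cO$, which maps $\cS$ onto $\cS(t)$. We extend $u$ by $u_\cS$ in the solid and $u_e$ by zero in $\cS$, and define $v$ by
\begin{equation}\label{defv}
\hat u:=u\circ X=\p_tX+\nabla X\,(u_e+v).
\end{equation}
Then $v=0$ in $\cS$. The conditions $\dv u=0$ and \eqref{bc} amount to $v\in H^1_\sigma$. The new unknown is $\bv=(v,\ell,q)$, where $\ell$ stands for $q'$. By \eqref{defv}, for a fixed mode and near the equilibrium,
\begin{equation}\label{equiv}
C^{-1}N\le\|\bv\|_\VV+|s|+|s'|\le CN .
\end{equation}

\subsection{The system in a cylindrical domain}
The material acceleration, composed with $X$, is $\hat a=\p_t\hat u+((u_e+v)\cdot\nabla)\hat u$. We define a field $E$ on $\cF$ and an element $R\in\cR$ by
\begin{align*}
E&=\nabla X^T\Big(\hat a-\nu\dv\big((\nabla X^T\nabla X)^{-1}\nabla\hat u\big)-f\circ X\Big),\\
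\langle R,r\rangle&=\int_\cO\rho\,\hat a\cdot(\tilde r\circ X)+\int_{\cF(t)}\big(2\nu D(u):D(\tilde r)-f\cdot\tilde r\big)-\langle\cW(\exp q),r\rangle .
\end{align*}
The second-order operator acts on each component of $\hat u$, and $q',q''$ are replaced everywhere by $\ell,\ell'$. The momentum equation in \eqref{ns} says that $E=-\nabla(p\circ X)$. When it holds, an integration by parts shows that \eqref{newton} is equivalent to $R=0$. The system thus reads
\begin{equation}\label{sys}
\cG(\bv,s):=(\mathbb PE,\;R,\;q'-\ell)=0 .
\end{equation}

Once the integrals are transported to $\cF$, every term has a coefficient which is smooth in $(y,q,s)$. This coefficient multiplies either one of $\p_tv,\nabla^2v,\ell',s''$, or at most two of $v,\nabla v,\ell,s'$, with $\nabla v$ occurring at most once. Since $\|v\otimes\nabla v\|_{L^2(L^2)}\le C\|v\|_{L^2(H^2)}\|v\|_{L^\infty(H^1)}$, the map $\cG$ is smooth from a neighborhood of $0$ in $\EE\times H^2(0,T)$ to $L^2(0,T;\HH)$. By \textbf{A2}, $\cG(0,0)=0$. We write
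\[
\cG(\delta\bv,\delta s)=\delta\,\cG_1(\bv,s)+\delta^2\cG_2(\bv,s)+O(\delta^3),
\]
and denote by $E_j,R_j$ the coefficients of $\delta^j$ in $E,R$. The operator $\cG_1(\cdot,0)$ does not depend on $V$, and the norms of $\cG_1$ and $\cG_2$ are bounded by a polynomial in $\|V\|_{C^4}$.

\section{The linearized system}\label{seclin}

\subsection{Operator formulation}
From the formulas above,
\[
\cG_1(\bv,0)=M\bv'+(A_0+A_1)\bv .
\]
Here $A_0\bv=(-\nu\mathbb P\Delta v,0,0)$, the operator $A_1$ is bounded from $\VV$ to $\HH$, and for $\bw=(w,r,\varpi)\in\HH$, with $w$ extended by zero,
\[
\langle M\bv,\bw\rangle=\int_\cO\rho\,(v+\tilde\ell)\cdot(w+\tilde r)+\langle q,\varpi\rangle .
\]
The operator $M$ is symmetric and coercive, and $M-\Id$ has finite rank. Set $A=-M^{-1}(A_0+A_1)$, with domain $\DD$. Then $A+A_0$ is compact from $\DD$ to $\HH$, so it has relative bound zero with respect to the nonnegative self-adjoint operator $A_0$. Hence $A$ has compact resolvent and generates an analytic semigroup \cite{Kato}. By maximal regularity in Hilbert spaces \cite{BDDM}, and since $[\HH,\DD]_{1/2}=\VV$,
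\begin{equation}\label{iso}
\bv\mapsto(\cG_1(\bv,0),\bv(0))\quad\text{is an isomorphism from $\EE$ onto }L^2(0,T;\HH)\times\VV .
\end{equation}

\begin{proposition}\label{propwp}
For small $(\bv_0,s)\in\VV\times H^2(0,T)$, system \eqref{sys} has a unique solution $\bv\in\EE$ with $\bv(0)=\bv_0$. It depends smoothly on $(\bv_0,s)$. The first two derivatives of this map at the origin are bounded by a polynomial in $\|V\|_{C^4}$.
\end{proposition}

\begin{proof}
By \eqref{iso} the implicit function theorem applies. It gives existence, smoothness, the bounds, and uniqueness in a small ball of $\EE$. If $\|\bv(0)\|_\VV$ is included in the norm of $\EE(0,t)$, all constants are uniform for $t\le T$. The norm in $\EE(0,t)$ of any other solution is continuous in $t$, so that solution cannot leave the ball of uniqueness.
\end{proof}

Fix $\Lambda>\lambda$ such that $A$ has no eigenvalue of real part $-\Lambda$. Let $P$ be the spectral projection for the eigenvalues of real part larger than $-\Lambda$. It is real and of finite rank. On $(\Id-P)\VV$, the norm $\|\bv\|_*=\sup_{t\ge0}e^{\Lambda t}\|e^{tA}\bv\|_\VV$ is equivalent to that of $\VV$, and
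\begin{equation}\label{fast}
\|e^{TA}\bv\|_*\le e^{-\Lambda T}\|\bv\|_* .
\end{equation}
None of these objects depends on $V$.

\subsection{The adjoint system and unique continuation}
The space $\ran P^*$ is dual to $\ran P$. For $\eta\in\ran P^*$ we set
\[
\bw_\eta(t)=M^{-1}e^{(T-t)A^*}\eta=(w_\eta(t),r_\eta(t),\varpi_\eta(t)).
\]
By Duhamel's formula, every $\bv\in\EE$ with $\bv(0)=0$ satisfies
\begin{equation}\label{dual}
\langle\eta,P\bv(T)\rangle=\int_0^T\langle\cG_1(\bv,0),\bw_\eta\rangle\,dt .
\end{equation}

Near $\p\cS$ we use the normal coordinates $y=y'+zn(y')$, $y'\in\p\cS$, in a tube contained in $\cU$. For a smooth $w\in H^1_\sigma$, let $\tau_jw$ be the tangential part of $\p_z^jw$ on $\p\cS$. The equation $\dv w=0$ and its normal derivative give
\begin{equation}\label{taylor}
w(y'+zn)=z\,\tau_1w+\frac{z^2}{2}\big(\tau_2w-(\dv_{\p\cS}\tau_1w)\,n\big)+O(z^3).
\end{equation}

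\begin{lemma}\label{lemuc}
The field $w_\eta$ takes values in $H^1_\sigma$ and is smooth on $[0,T]\times\overline\cF$. If $\tau_1w_\eta=\tau_2w_\eta=0$ on $(0,T)\times\Gamma$, then $\eta=0$.
\end{lemma}

\begin{proof}
The finite-dimensional space $\mathcal Y=M^{-1}\ran P^*$ is invariant under $A^\sharp=M^{-1}A^*M$, and
\begin{equation}\label{adj}
\langle(A_0+A_1)\bv,\bw\rangle=-\langle M\bv,A^\sharp\bw\rangle\qquad(\bv\in\DD,\ \bw\in\mathcal Y).
\end{equation}
Let $\bw=(w,r,\varpi)\in\mathcal Y$. Then $|\langle A_0\bv,\bw\rangle|\le C\|\bv\|_\VV$, whence $w\in H^1_\sigma$. Put $\psi=w+\tilde r$, and let $\psi^\sharp$ be the field associated in the same way with $A^\sharp\bw$. Taking $\bv=(v,0,0)$ in \eqref{adj} yields
\[
-\nu\Delta\psi-(u_e\cdot\nabla)\psi+(\nabla u_e)^T\psi+\nabla\pi=-\psi^\sharp,\qquad \dv\psi=0\quad\text{in }\cF,
\]
with $\psi=0$ on $\p\cO$ and $\psi=r$ on $\p\cS$. Regularity for the Stokes system \cite{Galdi}, applied inductively to all the elements of $\mathcal Y$, shows that they are smooth.

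Consider the subspace of those $\bw\in\mathcal Y$ for which both traces of the first component of $e^{tA^\sharp}\bw$ vanish on $(0,T)\times\Gamma$. Differentiation in $t$ shows that it is invariant under $A^\sharp$. If it is not trivial, there is a complex eigenvector $\bw$, with eigenvalue $\mu$, such that $\tau_1w=\tau_2w=0$ on $\Gamma$. Let $\hat\psi=\psi-r$, which equals $w$ near $\p\cS$. By \eqref{taylor}, $\hat\psi$ and its derivatives of order at most two vanish on $\Gamma$. From $D(r)=0$ and the identity
\begin{equation}\label{ident}
2D(\psi)u_e=(u_e\cdot\nabla)\psi-(\nabla u_e)^T\psi+\nabla(u_e\cdot\psi)
\end{equation}
we obtain, with a new pressure,
\begin{equation}\label{hatpsi}
\mu\hat\psi-\nu\Delta\hat\psi-2D(\hat\psi)u_e+\nabla\hat\pi=-\mu r\quad\text{in }\cF .
\end{equation}
In particular $\nabla\hat\pi=-\mu r$ on $\Gamma$. The normal component of a curl depends only on the tangential trace, so $\mu\,n\cdot\curl r=0$ on $\Gamma$. As $\curl r$ is constant, \textbf{A3} gives $\mu\curl r=0$.

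Let $\omega=\curl\hat\psi$. We take the curl of \eqref{hatpsi} and use \eqref{ident} for $\hat\psi$. This gives
\[
|\Delta\omega|\le C(|\omega|+|\nabla\omega|+|\nabla\hat\psi|),\qquad \Delta\hat\psi=-\curl\omega .
\]
Thus $\Upsilon=(\hat\psi,\omega)$ satisfies $|\Delta\Upsilon|\le C(|\Upsilon|+|\nabla\Upsilon|)$ and has zero Cauchy data on $\Gamma$. Its extension by zero across a piece of $\Gamma$ is an $H^2$ solution of the same inequality. By Aronszajn's theorem \cite{Aron}, a solution on a connected open set which vanishes on an open subset is zero. Hence $\psi=r$ in $\cF$. Since $\psi=0$ on $\p\cO$, we get $r=0$ and $w=0$. Finally \eqref{adj} with $\bv=(0,\ell,0)$ gives $\langle\ell,\varpi\rangle=0$ for all $\ell$. So $\bw=0$, a contradiction.
\end{proof}

\section{Construction of a stabilizing mode of deformation}\label{secmode}

\subsection{Statement}
Given a mode and a stroke $s$, let $\delta\bv_1+\delta^2\bv_2+O(\delta^3)$ be the solution of \eqref{sys} with zero initial datum and control $\delta s$. Then $\cG_1(\bv_1,s)=0$ and $\cG_1(\bv_2,0)=-\cG_2(\bv_1,s)$, so that by \eqref{dual}
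\begin{equation}\label{second}
\langle\eta,P\bv_2(T)\rangle=-\int_0^T\Big(\int_\cF E_2(\bv_1,s)\cdot w_\eta+\langle R_2(\bv_1,s),r_\eta\rangle\Big)dt .
\end{equation}

\begin{theorem}\label{thmode}
Let $\xi_{l,j}$, $1\le l\le L$, $j=1,2$, be smooth tangent fields with compact support in $\Gamma$. For small $\eps>0$ there are modes $V^\eps$, depending only on $\cS$, $\nu$ and these fields, with the following properties. They are supported within a distance $O(\eps)$ of a compact subset of $\Gamma$, and $\|V^\eps\|_{C^m}=O(\eps^{-m})$. Given $a_1,\dots,a_L\in C_c^\infty(0,T)$, the response to the stroke
\[
s=\sum_{l=1}^Lc_l\bar s_l,\qquad \bar s_l(t)=\eps\,a_l(t)\cos(lt/\eps^2),\qquad c\in\R^L,
\]
satisfies, for all $\eta\in\ran P^*$,
\begin{align}
\|\bv_1(T)\|_\VV&=O(\eps^\infty)|c|,\label{res1}\\
\langle\eta,P\bv_2(T)\rangle&=\sum_{l=1}^Lc_l^2\int_0^T\!\!\int_\Gamma a_l^2\,\big(\xi_{l,1}\cdot\tau_1w_\eta+\xi_{l,2}\cdot\tau_2w_\eta\big)+O(\eps)|c|^2\|\eta\| .\label{res2}
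\end{align}
\end{theorem}

In the proof we take $|c|\le1$ and $\|\eta\|\le1$. We omit the factor $\eps$ in $\bar s_l$, and restore it at the end.

\subsection{First step of the proof: the linear response}

A family of smooth functions on $[0,T]\times\overline\cF$ is \emph{negligible} if it is $O(\eps^\infty)$ in every $C^m$. A \emph{layer of order $m$} is a finite sum of families with an expansion
\begin{equation}\label{layer}
h^\eps\sim e^{i(\phi(y')/\eps+\theta t/\eps^2)}\sum_{j\ge m}\eps^jh_j(t,y',z/\eps).
\end{equation}
The phase $(\phi,\theta)$ is real. The profiles $h_j(t,y',Z)$ are smooth, supported in a fixed compact subset of $(0,T)\times\Gamma$ with respect to $(t,y')$, and of Schwartz class in $Z\ge0$. The expansion means that, for each $m'$, the family differs by $O(\eps^{m'})$ in $C^{m'}$ from every sufficiently long partial sum, cut off outside the tube. The \emph{mean} $\mean{h}$ of a layer is the sum of its terms with phase $(0,0)$. We shall use three elementary rules.
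\begin{enumerate}
\item[(a)] Orders add in a product, and a space derivative lowers the order by one. Multiplication by $u_e$, which vanishes on $\p\cS$, raises it by one.
\item[(b)] A layer of order $m$ is $O(\eps^{m+1})$ in $L^1$. Its integral against a smooth function vanishing on $\p\cS$ is $O(\eps^{m+2})$.
\item[(c)] If $\nabla_{\p\cS}\phi\neq0$ on the support, the integral of \eqref{layer} over $\cF$ against a smooth function is $O(\eps^\infty)$, with all its time derivatives. If $\theta\ne0$, the integral over $(0,T)\times\cF$ is $O(\eps^\infty)$.
\end{enumerate}
The first two follow from Taylor's formula and the third from repeated integrations by parts.

Let $\varphi$ be a smooth function on an open set $\Gamma'\subset\Gamma$, with $|\nabla_{\p\cS}\varphi|=1$, and set $e_1=\nabla_{\p\cS}\varphi$, $e_2=n\wedge e_1$. Let $k>0$ and $\alpha,\beta\in C_c^\infty(\Gamma')$. All these objects are extended as constants along the normals. Fix $\zeta\in C_c^\infty(\R)$ equal to $1$ near $0$. The \emph{wave} with data $(\varphi,k,\alpha,\beta)$ is the divergence-free field
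\[
V=\frac{\eps}{k}\curl\Big(\sin(k\varphi/\eps)\,\zeta(z/\eps)\,(\alpha e_2-\beta n)\Big).
\]
In the fast variables $(\mathsf t,\mathsf x,Z)=(t/\eps^2,\varphi/\eps,z/\eps)$ its leading term is
\begin{equation}\label{V0}
V_0=\cos(k\mathsf x)\,\zeta(Z)\,(\alpha n+\beta e_2)-\frac\alpha k\sin(k\mathsf x)\,\zeta'(Z)\,e_1 .
\end{equation}
The response of the fluid to a wave is described by the following lemma, proved in Appendix \ref{appA}. We write $\cL Y=\p_tY-\nu\Delta Y+(u_e\cdot\nabla)Y+(Y\cdot\nabla)u_e$.

\begin{lemma}\label{lemlayer}
Let $V$ be a wave and $s=a(t)\cos(\theta t/\eps^2)$, with $a\in C_c^\infty(0,T)$ and $\theta>0$. There are real layers $u_1$ and $p_1$, of orders $-2$ and $-3$, with phases $(\pm k\varphi,\pm\theta)$ and vanishing for $t\notin\operatorname{supp}a$, such that $\cL u_1+\nabla p_1$ is negligible and
\[
\dv u_1=0\quad\text{in }\cF,\qquad u_1=s'V-s[V,u_e]\quad\text{on }\p\cF .
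\]
The first two profiles of $u_1$ are products of $a(t)$ with functions of $(y',Z)$ which do not depend on $a$, $\cO$ or $u_e$. The leading term of $u_1$ is $\eps^{-2}aU$, where
\begin{gather}
U=\re\Big(i\theta e^{i\theta\mathsf t}\Big(\alpha\cos(k\mathsf x)W(Z)\,n-\frac\alpha k\sin(k\mathsf x)W'(Z)\,e_1+\beta\cos(k\mathsf x)e^{-\kappa Z}e_2\Big)\Big),\label{U}\\
\kappa=\sqrt{k^2+i\theta/\nu},\quad\re\kappa>0,\qquad W(Z)=\frac{\kappa e^{-kZ}-ke^{-\kappa Z}}{\kappa-k}.\notag
\end{gather}
\end{lemma}

Now let $V$ be a linear combination, with bounded coefficients, of finitely many waves with \emph{distinct} numbers $k$. Let $s=\sum_lc_la_l\cos(lt/\eps^2)$, let $u_1$ be the corresponding combination of the layers of Lemma \ref{lemlayer}, and set
\[
v=u_1-s'V+s[V,u_e],\qquad \bv^\eps=(v,0,0).
\]
Then $v$ is a layer of order $-2$, and $\bv^\eps\in\EE$ vanishes at $t=0$ and $t=T$. We expand $\cG(\delta\bv^\eps,\delta s)$ in powers of $\delta$, with $\eps$ fixed. Here $X=\Phi_{\delta s}$. We use the notation $\Phi^*Y=\nabla\Phi^T(Y\circ\Phi)$ and the formula
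\[
\Phi_{\delta s}^*Y=Y+\delta sL_VY+\tfrac12\delta^2s^2L_V^2Y+O(\delta^3),\qquad L_VY=\nabla(V\cdot Y)+(\curl Y)\wedge V .
\]

\emph{The fluid equation.} By \eqref{defv}, $u$ is the sum of $\delta s'V$ and of the push-forward of $u_e+\delta v$ by $\Phi_{\delta s}$. Locally in the open set $\cF$ we therefore have $u=u_e+\delta u_1+\delta^2u_2+O(\delta^3)$, where
\begin{equation}\label{u2}
u_2=-s[V,v]+\tfrac12s^2[V,[V,u_e]]=-s[V,u_1]-\tfrac12s^2[V,[V,u_e]].
\end{equation}
Consequently
\[
E=\Phi_{\delta s}^*\Big(-\nabla p_e+\delta\,\cL u_1+\delta^2\big(\cL u_2+(u_1\cdot\nabla)u_1\big)\Big)+O(\delta^3).
\]
The operator $L_V$ maps gradients to gradients, and negligible families to negligible families. Modulo such terms,
\begin{equation}\label{E12}
E_1\equiv0,\qquad E_2\equiv\cL u_2+(u_1\cdot\nabla)u_1 .
\end{equation}

\emph{The solid equations.} By the transport theorem, and since $D(\tilde r)=0$ in $\cU$,
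\begin{align*}
\langle R,r\rangle={}&\frac d{dt}\int_\cO\rho\,(u_e+\delta v+\delta s'V)\cdot\Phi_{\delta s}^*\tilde r-\int_\cF(f\cdot\tilde r)\circ\Phi_{\delta s}\\
&+\int_{\cF\setminus\cU}\big(2\nu D(u)-u\otimes u\big):D(\tilde r)-\langle\cW(\Id),r\rangle .
\end{align*}
In $\cF\setminus\cU$ we have $u=u_e+\delta v$, and $v$ is negligible there. Up to $O(\eps^\infty)$ we obtain
\begin{align}
\langle R_1,r\rangle&=\frac d{dt}\int_\cO\rho\big((v+s'V)\cdot r+s\,u_e\cdot L_Vr\big)-s\int_\cF V\cdot\nabla(f\cdot r),\label{R1}\\
\langle R_2,r\rangle&=\frac d{dt}\int_\cO\rho\Big(s(v+s'V)\cdot L_Vr+\frac{s^2}2u_e\cdot L_V^2r\Big)-\frac{s^2}2\int_\cF(V\cdot\nabla)^2(f\cdot r).\label{R2}
\end{align}
Every term of \eqref{R1} has a spatial phase $\pm k\varphi$. Rule (c), which applies equally to $V$ on the solid side, gives $R_1=O(\eps^\infty)$.

Hence $\cG_1(\bv^\eps,s)=O(\eps^\infty)$, and \eqref{iso} shows that $\|\bv_1-\bv^\eps\|_\EE=O(\eps^\infty)$. This proves \eqref{res1}. Since the norms of $\cG_2$, $\bv^\eps$ and $s$ are polynomially bounded in $1/\eps$, we may replace $\bv_1$ by $\bv^\eps$ in \eqref{second}, with an error $O(\eps^\infty)$.

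\subsection{Second step of the proof: the quadratic response}

We evaluate \eqref{second} up to $O(\eps^{-1})$. We first claim that
\[
\int_0^T\langle R_2,r_\eta\rangle\,dt=O(\eps^{-1}).
\]
In \eqref{R2} we integrate by parts in time, so that the derivative falls on $r_\eta$. The terms containing $u_e$ or $f$ are layers of order at least $-2$, and contribute $O(\eps^{-1})$. Since $v\in H^1_\sigma$,
\[
\int_\cF v\cdot L_Vr=\int_\cF v\cdot((\curl r)\wedge V)=O(\eps^{-1}).
\]
Finally $\int_\cO\rho V\cdot L_Vr=O(1)$, and the factor $ss'=(s^2/2)'$ is handled by a second integration by parts in time. This proves the claim.

Next consider $E_2$, given by \eqref{u2} and \eqref{E12}. It is quadratic in the pair $(sV,u_1)$. A product involving two different waves has a spatial phase $\pm k\varphi\pm k'\varphi'$, whose gradient has length at least $|k-k'|>0$. A product involving two different frequencies oscillates in time. By rule (c) only the mean contributes, and it is a sum of terms involving \emph{one} wave and \emph{one} frequency.

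The layer $u_2$ has order $-3$, and its part $s^2[V,[V,u_e]]$ has order $-1$. On the mean $\mean{u_2}$, the operators $\p_t$ and $u_e\cdot\nabla$ do not lower the order. So $\mean{\cL u_2}$ equals $\nu\Delta\mean{s[V,u_1]}$ up to a layer of order $-3$. By rule (b),
\begin{equation}\label{reduced}
\langle\eta,P\bv_2(T)\rangle=-\int_0^T\!\!\int_\cF\mean{(u_1\cdot\nabla)u_1+\nu\Delta(s[V,u_1])}\cdot w_\eta+O(\eps^{-1}).
\end{equation}

\begin{lemma}\label{lemthrust}
For one wave and $s=a(t)\cos(\theta t/\eps^2)$, the right-hand side of \eqref{reduced} equals
\[
\int_0^T\!\!\int_\Gamma a^2\Big(\eps^{-3}\gamma_1\,\alpha\beta\,e_2\cdot\tau_1w_\eta+\eps^{-2}\gamma_2\,\alpha\beta\,e_2\cdot\tau_2w_\eta+\eps^{-2}\,\tilde\xi\cdot\tau_1w_\eta\Big)+O(\eps^{-1}).
\]
The tangent field $\tilde\xi\in C_c^\infty(\Gamma)$ depends only on $\cS$, $\nu$, $\theta$ and the data of the wave, and
\begin{align*}
\gamma_1(k,\theta)&=\frac{\theta^2}4\re\int_0^\infty W(Z)e^{-\bar\kappa Z}\,dZ-\frac{\nu\theta}4\im\kappa,\\
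\gamma_2(k,\theta)&=\frac{\theta^2}4\re\int_0^\infty Z\,W(Z)e^{-\bar\kappa Z}\,dZ .
\end{align*}
\end{lemma}

\begin{proof}
By Lemma \ref{lemlayer}, the mean in \eqref{reduced} equals $\eps^{-5}a^2(H_0+\eps H_1)(y',z/\eps)$ up to a layer of order $-3$, and $H_0,H_1$ depend only on the quantities listed. We insert \eqref{taylor} and the expansion of the volume element. The right-hand side of \eqref{reduced} becomes
\[
\int_0^T\!\!\int_\Gamma a^2\Big(\eps^{-3}h_1\cdot\tau_1w_\eta+\eps^{-2}h_2\cdot\tau_2w_\eta+\eps^{-2}\tilde\xi\cdot\tau_1w_\eta\Big)+O(\eps^{-1}),\qquad h_j=-\int_0^\infty\frac{Z^j}{j!}H_0\,dZ.
\]
The field $\tilde\xi$ collects the contributions of $H_1$, of the curvature in the volume element, and of the term $\dv_{\p\cS}\tau_1w_\eta$, which we integrate by parts on $\Gamma$.

It remains to compute the tangential parts of $h_1$ and $h_2$. At leading order the gradient is $e_1\p_{\mathsf x}+n\p_Z$, the fields $V_0$ and $U$ are divergence-free for this gradient, and the mean is the average in $(\mathsf t,\mathsf x)$. Thus
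\[
H_0=\p_Z\mean{(U\cdot n)U}+\nu\,\Xi''',\qquad \Xi(Z)=\mean{\cos(\theta\mathsf t)\big((V_0\cdot n)U-(U\cdot n)V_0\big)} .
\]
Integrating by parts in $Z$,
\[
h_1=\int_0^\infty\mean{(U\cdot n)U}\,dZ-\nu\,\Xi'(0),\qquad h_2=\int_0^\infty Z\mean{(U\cdot n)U}\,dZ+\nu\,\Xi(0).
\]
By \eqref{V0} and \eqref{U}, the components along $e_1$ are averages of multiples of $\cos(k\mathsf x)\sin(k\mathsf x)$, so they vanish. Along $e_2$,
\[
\mean{(U\cdot n)(U\cdot e_2)}=\tfrac14\alpha\beta\,\theta^2\re\big(We^{-\bar\kappa Z}\big).
\]
At $Z=0$ we have $U=-\theta\sin(\theta\mathsf t)V_0$ and $\p_ZU\cdot n=0$. Hence $\Xi(0)=0$ and
\[
\Xi'(0)\cdot e_2=\mean{\cos(\theta\mathsf t)(V_0\cdot n)\,\p_ZU\cdot e_2}\big|_{Z=0}=\tfrac14\alpha\beta\re(-i\theta\kappa)=\tfrac14\alpha\beta\,\theta\im\kappa .
\]
So the tangential part of $h_j$ is $\gamma_j\alpha\beta e_2$.
\end{proof}

\subsection{Third step of the proof: the choice of the waves}

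The frequencies are separated by the following fact, proved in Appendix \ref{appB}.

\begin{lemma}\label{lemspan}
When $k$ ranges over any nonempty open interval of $(0,\infty)$, the vectors $(\gamma_j(k,l))_{1\le l\le L,\,j=1,2}$ span $\R^{2L}$.
\end{lemma}

It follows that, for any tangent fields $\hat\xi_{l,j}\in C_c^\infty(\Gamma)$, there is a finite family of waves such that
\begin{equation}\label{assign}
\sum_{\text{waves}}\gamma_j(k,l)\,\alpha\beta\,e_2=\hat\xi_{l,j}\qquad\text{for all }l,j,
\end{equation}
and whose numbers $k$ are distinct and larger than any given bound.

Indeed, near each point of $\Gamma$, the signed geodesic distances to two transversal curves are two functions $\varphi$ with independent unit gradients. By a partition of unity, each $\hat\xi_{l_0,j_0}$ is a finite sum of fields $\beta_0e_2$, where $e_2$ comes from such a function and $\beta_0$ has compact support in its domain. For each of these fields take $\alpha=1$ on the support of $\beta_0$, and an interval of wave numbers disjoint from those already used. Lemma \ref{lemspan} gives distinct $k_1,\dots,k_{2L}$ in this interval and real numbers $d_m$ such that $\sum_md_m\gamma_j(k_m,l)$ equals $1$ for $(l,j)=(l_0,j_0)$ and $0$ otherwise. The collection of all the waves $(\varphi,k_m,\alpha,d_m\beta_0)$ satisfies \eqref{assign}.

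We apply \eqref{assign} twice. A first family is chosen with $\hat\xi_{l,1}=0$ and $\hat\xi_{l,2}=\xi_{l,2}$. Let $\tilde\xi_l$ be the sum over this family of the fields $\tilde\xi$ of Lemma \ref{lemthrust}, for $\theta=l$. A second family, with larger wave numbers, is chosen with $\hat\xi_{l,1}=\xi_{l,1}-\tilde\xi_l$ and $\hat\xi_{l,2}=0$. We define
\[
V^\eps=\sum_{\text{first family}}V+\sqrt\eps\sum_{\text{second family}}V .
\]
At the frequency $l$, the terms of order $\eps^{-3}$ of the first family cancel. Up to $O(\eps^{-1})$, the two families contribute respectively to \eqref{reduced}
\[
\eps^{-2}c_l^2\int_0^T\!\!\int_\Gamma a_l^2\big(\tilde\xi_l\cdot\tau_1w_\eta+\xi_{l,2}\cdot\tau_2w_\eta\big)\quad\text{and}\quad \eps^{-2}c_l^2\int_0^T\!\!\int_\Gamma a_l^2\,(\xi_{l,1}-\tilde\xi_l)\cdot\tau_1w_\eta .
\]
Restoring the factor $\eps$ in the stroke multiplies $\bv_2$ by $\eps^2$. This gives \eqref{res2} and proves Theorem \ref{thmode}.\qed

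\section{The feedback law and a contraction estimate}\label{secfb}

\subsection{Statement}
\begin{theorem}\label{thfb}
There exist a mode supported in $\mathcal N\cap\cU$ and a feedback law \eqref{law} such that, for $\bv(0)$ small in $\VV$, the closed-loop system \eqref{sys} has a unique global strong solution, and
\begin{equation}\label{strong}
\|\bv\|_{\EE(I_m)}+\|s\|_{H^2(I_m)}\le Ce^{-\lambda mT}\|\bv(0)\|_\VV^{1/2}\qquad\text{for all }m\in\mathbb N .
\end{equation}
\end{theorem}

The proof uses the following lemma, proved in Appendix \ref{appB}.

\begin{lemma}\label{leminv}
Let $b_1,\dots,b_L$ be vectors of a Euclidean space, with $|b_l|\le C_0$ and $\max_l\langle\eta,b_l\rangle\ge c_0|\eta|$ for all $\eta$, where $c_0>0$. There are $\delta_1,C_1>0$, depending only on $L,c_0,C_0$, such that every quadratic map $Q$ with $|Q(c)-\sum_lc_l^2b_l|\le\delta_1|c|^2$ has a continuous right inverse $x\mapsto\hat c(x)$ satisfying $|\hat c(x)|\le C_1|x|^{1/2}$.
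\end{lemma}

\subsection{Proof of Theorem \ref{thfb}}
If $P=0$, the control $s=0$ works by \eqref{fast} and Proposition \ref{propwp}. We assume $P\ne0$. Below, $C$ is independent of $\eps$, while $C_\eps$ may depend on it.

\subsubsection{Choice of the mode}
Let $\eta\in\ran P^*$ with $\|\eta\|=1$. By Lemma \ref{lemuc}, one of the traces $\tau_jw_\eta$ is nonzero at some point of $(0,T)\times\Gamma$. Localizing near this point, we find $a\in C_c^\infty(0,T)$ and tangent fields $\xi_1,\xi_2\in C_c^\infty(\Gamma)$ with
\[
\int_0^T\!\!\int_\Gamma a^2\big(\xi_1\cdot\tau_1w_\eta+\xi_2\cdot\tau_2w_\eta\big)>0 .
\]
This inequality persists for nearby $\eta$. By compactness of the sphere there are finitely many triples $(a_l,\xi_{l,1},\xi_{l,2})$ and $c_0>0$ such that the vectors $b_l\in\ran P$ representing these linear forms of $\eta$ satisfy
\begin{equation}\label{cone}
\max_{1\le l\le L}\langle\eta,b_l\rangle\ge c_0\|\eta\|\qquad(\eta\in\ran P^*).
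\end{equation}
Let $V^\eps$ be the modes given by Theorem \ref{thmode} for these fields. They are supported in $\mathcal N\cap\cU$ for small $\eps$.

\subsubsection{Choice of the strokes}
The linear response in $\ran P$ has to vanish exactly, since otherwise it would dominate the quadratic one at small amplitudes. Let $\Pi$ be the characteristic polynomial of $A$ on $\ran P$, and let $\mathcal Z$ be the space of real solutions of $\Pi(-d/dt)y=0$. It contains the matrix entries of $e^{(T-t)A}P$ and their derivatives.

Fix a nonzero, nonnegative $\chi\in C_c^\infty(0,T)$. The form $\int_0^T\chi y^2$ is positive definite on $\mathcal Z$. So there is a unique $y_l\in\mathcal Z$ such that the stroke
\[
s_l=\bar s_l-\chi y_l
\]
is orthogonal to $\mathcal Z$ in $L^2(0,T)$. Since $\bar s_l$ oscillates, $y_l=O(\eps^\infty)$.

For $s=\sum_lc_ls_l$, write $Jc=\bv_1(T)$ and $Q(c)=P\bv_2(T)$. The source term $\cG_1(0,s)$ is a combination of $s,s',s''$ with constant coefficients in $\HH$. Duhamel's formula and integrations by parts in time therefore give $PJ=0$. By the polynomial bounds of Proposition \ref{propwp}, the corrections $\chi y_l$ do not affect \eqref{res1} and \eqref{res2}. Hence
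\begin{equation}\label{JQ}
PJ=0,\qquad\|Jc\|_\VV=O(\eps^\infty)|c|,\qquad\Big\|Q(c)-\sum_lc_l^2b_l\Big\|\le C\eps|c|^2 .
\end{equation}
By \eqref{cone} and Lemma \ref{leminv}, for small $\eps$ there is a continuous map $c:\ran P\to\R^L$ with
\begin{equation}\label{defc}
Q(c(x))=-e^{TA}x,\qquad|c(x)|\le C\|x\|^{1/2}.
\end{equation}
The projection $P$, the strokes $s_l$ and the map $c$ define the feedback law.

\subsubsection{Contraction over one period}
By Proposition \ref{propwp} and Taylor's formula, there is an integer $m_0$, independent of $\eps$, such that the solution with small data $\bv_0$ and $s=\sum_lc_ls_l$ satisfies
\begin{gather*}
\bv(T)=e^{TA}\bv_0+Jc+\bv_2(T)+\mathbf e,\\
\|\mathbf e\|_\VV\le C\eps^{-m_0}\|\bv_0\|_\VV\big(\|\bv_0\|_\VV+|c|\big)+C_\eps\big(\|\bv_0\|_\VV+|c|\big)^3 .
\end{gather*}
Set $K=\eps^{-m_0-1}$ and
\[
\varrho(\bv)=\max\big(\|P\bv\|_\VV^{1/2},\ K\|(\Id-P)\bv\|_*\big).
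\]
Let $\varrho_0=\varrho(\bv_0)$ be small and take $c=c(P\bv_0)$. Then $|c|\le C\varrho_0$ and $\|\bv_0\|_\VV\le\varrho_0^2+\varrho_0/K$, so that $\|\mathbf e\|_\VV\le C\eps\varrho_0^2+C_\eps\varrho_0^3$. By \eqref{JQ} and \eqref{defc} we have $P\bv(T)=P\mathbf e$. For the other component we use \eqref{fast} and $K\|J\|\le C\eps$. We obtain
\begin{align*}
\|P\bv(T)\|_\VV&\le(C\eps+C_\eps\varrho_0)\,\varrho_0^2,\\
K\|(\Id-P)\bv(T)\|_*&\le(e^{-\Lambda T}+C\eps+C_\eps\varrho_0)\,\varrho_0 .
\end{align*}
Recall that $\Lambda>\lambda$. We fix $\eps$ so small that $C\eps<e^{-2\lambda T}$ and $e^{-\Lambda T}+C\eps<e^{-\lambda T}$. Then for all sufficiently small $\varrho_0$,
\[
\varrho(\bv(T))\le e^{-\lambda T}\varrho(\bv_0).
\]
System \eqref{sys} is autonomous and the strokes vanish near the sampling times, so the argument can be repeated on every $I_m$. The solution is therefore global and unique, and $\varrho(\bv(mT))\le e^{-\lambda mT}\varrho(\bv(0))$. By Proposition \ref{propwp} the left-hand side of \eqref{strong} is at most $C_\eps\varrho(\bv(mT))$. As $\varrho(\bv(0))\le C_\eps\|\bv(0)\|_\VV^{1/2}$, the theorem follows.\qed

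\begin{remark}
The identity $PJ=0$ holds for every mode, and the first two derivatives of the solution map at the origin depend continuously on $V$ in the $C^4$ norm. The inequalities which fix $\eps$ are strict. Hence the same feedback law works for all the modes in a $C^4$ neighborhood of $V^\eps$.
\end{remark}

\section{Conclusion}\label{secconc}

We now return to the original unknowns.

\begin{proof}[Proof of Theorem \ref{th1}]
Take the mode and the feedback law of Theorem \ref{thfb}. Formula \eqref{defv} and $g=\exp q$ give the solution of \eqref{ns}--\eqref{kin}, the pressure being recovered from $E=-\nabla(p\circ X)$. Estimate \eqref{decay} follows from \eqref{strong} and \eqref{equiv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
(1) After a change of frame, the state of rest at $g_*\in\cK$ is an equilibrium of the solid $\cS$ in the container $g_*^{-1}(\cO)$. The set $\cU$ and the fields $\tilde r$ can be chosen independently of $g_*$.

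Fix $g_0\in\cK$. For $g_*$ near $g_0$, write $g_*^{-1}g_0=\exp q$, and let $\Theta$ be the time-one flow of $q-\tilde q$. It preserves volume, maps $g_0^{-1}(\cO)$ onto $g_*^{-1}(\cO)$, is the identity on $\cU$, and depends smoothly on $g_*$. We transport $v$ by $\Theta$ and replace $E$ by $\Theta^*E$. The function spaces then no longer depend on $g_*$, and $\cG$ is smooth with respect to $g_*$. In particular $M$ and $A$ are continuous in $g_*$, as bounded operators on $\HH$ and from $\DD$ to $\HH$ respectively.

By standard perturbation theory \cite{Kato}, on a compact neighborhood of $g_0$ one value of $\Lambda$ is suitable, and $P$ and $\Pi$ vary continuously. On this neighborhood the constants in \eqref{iso}, in Proposition \ref{propwp}, in the equivalence of $\|\cdot\|_*$ with $\|\cdot\|_\VV$ and in the Stokes estimates are uniform. For $\|\eta\|=1$ the fields $w_\eta$ are thus bounded in every $C^m$. They depend continuously on $(g_*,\eta)$ in $L^2$, hence in every $C^m$.

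Cover $\cK$ by finitely many such neighborhoods. The argument which led to \eqref{cone} applies to the compact set of the pairs $(g_*,\eta)$ with $\|\eta\|=1$. It gives triples $(a_l,\xi_{l,1},\xi_{l,2})$ and a constant $c_0$ common to all $g_*$. The modes $V^\eps$ of Theorem \ref{thmode} do not depend on the container, and the errors in sections \ref{secmode} and \ref{secfb} are controlled by the uniform bounds just listed. So one value of $\eps$, and then one pair $(\delta_0,C)$, serve for all $g_*\in\cK$.

(2) Choose $\delta\le\delta_0/2$ with $C(2\delta)^{1/2}+\delta\le\epsilon_*$, and an integer $m$ with $Ce^{-\lambda mT}(2\delta)^{1/2}\le\delta$. Choose $0=\vartheta_0<\dots<\vartheta_d=1$ such that the oscillation of $\bar g$ on each $[\vartheta_{j-1},\vartheta_j]$ is at most $\delta$, and put $g_j=\bar g(\vartheta_j)$.

If $N_{g_{j-1}}\le\delta$ at a sampling time, then $N_{g_j}\le2\delta$ at that time. We apply the law associated with $g_j$ during $m$ periods. Meanwhile $N_{g_j}\le C(2\delta)^{1/2}$, and at the end $N_{g_j}\le\delta$. Starting from $N_{g_0}(0)\le\delta$, we do this for $j=1,\dots,d$ and keep the last law forever. It suffices to let $\vartheta$ increase from $\vartheta_{j-1}$ to $\vartheta_j$ during the $j$-th stage.
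\end{proof}

Finally we show that the square root in \eqref{strong} cannot be avoided, even with open-loop controls.

\begin{proposition}\label{propopt}
Let $f=0$, $u_b=0$, $\cW=0$ and $u_e=0$. Let $V$ be any mode, and let $\lambda,C>0$ and $\varsigma>1/2$. For small $q_0\ne0$, no solution of \eqref{sys} with $\bv(0)=(0,0,q_0)$ and $s(0)=s'(0)=0$ satisfies
\[
\|\bv\|_{\EE(I_m)}+\|s\|_{H^2(I_m)}\le Ce^{-\lambda mT}|q_0|^\varsigma\qquad\text{for all }m\in\mathbb N.
\]
\end{proposition}

\begin{proof}
Let $r=q_0/|q_0|$, and let $\psi=w+\tilde r$, with $w\in H^1_\sigma$, solve the homogeneous steady Stokes equations in $\cF$. Then $\int_\cF D(v):D(\psi)=0$ for all $v\in H^1_\sigma$. Since $\ell=q'$, this gives $\langle\cG_1(\bv,s),(w,r,0)\rangle=\mathcal I'(t)$, where
\[
\mathcal I=\int_\cO\rho\,(v+\tilde\ell+s'V)\cdot\psi+2\nu\int_\cF D(\tilde q+sV):D(\psi).
\]
We have $\mathcal I(0)=2\nu|q_0|\int_\cF|D(\psi)|^2\ge c'|q_0|$ with $c'>0$. If the stated bound holds, then $\mathcal I(t)\to0$. Moreover $\cG(\bv,s)=0$ and $\cG-\cG_1$ vanishes to second order, so $\int_0^\infty|\mathcal I'|\le C'|q_0|^{2\varsigma}$. These facts are incompatible for small $q_0$.
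\end{proof}

\appendix

\section{The boundary layer}\label{appA}

\begin{proof}[Proof of Lemma \ref{lemlayer}]
On $\p\cS$ we have $V=V_0+\eps V_1$, where $V_1$ is the product of $\sin(k\mathsf x)$ with a smooth field of $y'$, and $[V,u_e]=(V\cdot n)\p_zu_e$. The boundary datum is therefore the real part of
\[
\eps^{-2}e^{i\theta\mathsf t}\Big(i\theta aV+\eps^2\big(a'V-a(V\cdot n)\p_zu_e\big)\Big).
\]
We split it according to the factors $e^{\pm ik\mathsf x}$ and treat the sign $+$, the other one being identical. The datum takes the form $\eps^{-2}e^{i(k\mathsf x+\theta\mathsf t)}\sum_{m=0}^3\eps^mB_m(t,y')$. We set $B_m=0$ for $m\ge4$ and look for
\[
(u_1,\eps p_1)\sim\eps^{-2}e^{i(k\mathsf x+\theta\mathsf t)}\sum_{m\ge0}\eps^m(U_m,P_m)(t,y',Z).
\]
We insert this into the equations and expand the coefficients in powers of $z=\eps Z$. For each $(t,y')$ we obtain on the half-line $Z>0$ the problem
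\begin{equation}\label{ode}
\begin{gathered}
(i\theta+\nu k^2-\nu\p_Z^2)U_m+(ike_1+n\p_Z)P_m=F_m,\\
(ike_1+n\p_Z)\cdot U_m=d_m,\qquad U_m|_{Z=0}=B_m .
\end{gathered}
\end{equation}
Here $F_0=0$ and $d_0=0$. For $m\ge1$, the data $F_m,d_m$ are obtained from the previous profiles by differential operators with coefficients polynomial in $Z$. The slow derivative $\p_t$ and the field $u_e$ enter only for $m\ge2$, because $u_e=O(\eps Z)$.

In the frame $(e_1,e_2,n)$, problem \eqref{ode} does not depend on $(t,y')$. It has a unique Schwartz solution for Schwartz data. Indeed, after a linear extension of $F_m,d_m$ to $\R$, the Fourier transform in $Z$ gives a Schwartz solution of the differential equations: since $k\ne0$, the symbol has a smooth rational inverse. The decaying solutions of the homogeneous equations have a pressure proportional to $e^{-kZ}$, and their velocities are spanned by
\[
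(ike_1-kn)e^{-kZ},\qquad(\kappa e_1+ikn)e^{-\kappa Z},\qquad e_2e^{-\kappa Z}.
\]
Their values at $Z=0$ form a basis of $\mathbb C^3$, because $k(\kappa-k)\ne0$. The solution operator is linear and continuous, so it preserves smoothness and supports in $(t,y')$. All the profiles are thus defined by induction. The step $m=0$ gives \eqref{U}, and the profiles $U_0,U_1$ have the stated form.

By Borel's lemma we can sum the series, leaving its first four terms unchanged and cutting off outside the tube. The resulting field satisfies the boundary condition exactly, and its divergence and the residual of the momentum equation are negligible. The divergence has zero integral over $\cF$. Indeed $V$ is divergence-free in $\cS$, and $\p_zu_e$ is tangent to $\p\cS$. We subtract the solution of the steady Stokes problem in $\cF$ with this divergence, no force and zero boundary values. By the Stokes estimates \cite{Galdi} this correction is negligible, and it vanishes for $t\notin\operatorname{supp}a$.
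\end{proof}

\section{Proofs of two finite-dimensional lemmas}\label{appB}

\begin{proof}[Proof of Lemma \ref{lemspan}]
Rescaling $Z$ gives
\[
\gamma_j(k,\theta)=\frac{\theta^2}{4k^j}\,G_j\Big(\frac{\theta}{\nu k^2}\Big),
\]
where, with $\kappa_1=\sqrt{1+ix}$ and $W_1(Z)=e^{-Z}\big(1+\int_0^Ze^{-(\kappa_1-1)Z'}dZ'\big)$,
\[
G_1(x)=\re\int_0^\infty W_1e^{-\bar\kappa_1Z}dZ-\frac1{2\re\kappa_1},\qquad G_2(x)=\re\int_0^\infty ZW_1e^{-\bar\kappa_1Z}dZ .
\]
We have used $x=2\re\kappa_1\im\kappa_1$. These functions are real analytic on $\R$. At $x=0$ we have $W_1=(1+Z)e^{-Z}$, so $G_1(0)=1/4$ and $G_2(0)=1/2$. Since $|W_1|\le1$ and $\re\kappa_1\to\infty$, both functions tend to $0$ as $x\to\infty$. Hence neither is a polynomial, and each has infinitely many nonzero Taylor coefficients $G_{j,m}$ at the origin.

Suppose that $\sum_{l,j}d_{l,j}\gamma_j(k,l)=0$ for $k$ in an interval. By analyticity this holds for all $k>0$. Expand in powers of $1/k$ for large $k$. The terms with $j=1$ give the odd powers and those with $j=2$ the even ones. Therefore
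\[
G_{j,m}\sum_{l=1}^Ld_{l,j}\,l^{m+2}=0\qquad\text{for all $m$ and for }j=1,2 .
\]
For each $j$ the sum vanishes for infinitely many $m$. If some $d_{l,j}$ were nonzero, the largest such $l$ would dominate as $m\to\infty$. So all the $d_{l,j}$ vanish.
\end{proof}

\begin{proof}[Proof of Lemma \ref{leminv}]
Let $Bd=\sum_ld_lb_l$ for $d\in\R^L$. The hypothesis gives $|B^T\eta|\ge c_0|\eta|$, so $B$ has a right inverse $B^+$ of norm at most $1/c_0$. It also implies that the convex hull of the $b_l$ contains the ball of radius $c_0$ centered at $0$. Writing $-\sum_lb_l$ as a nonnegative combination of the $b_l$, we obtain $d^*\in\R^L$ with
\[
Bd^*=0,\qquad1\le d_l^*\le1+LC_0/c_0 .
\]
For $|y|\le c_0/2$, let $\check c(y)$ be the vector with components $(d^*+B^+y)_l^{1/2}$. This map is bounded and Lipschitz, and $Q(\check c(y))=y+e(y)$, where the supremum and the Lipschitz constant of $e$ are at most $C\delta_1$. Let $|x|=c_0/4$. If $\delta_1$ is small, the contraction principle gives a unique solution $y(x)$ of $y=x-e(y)$ in the ball $|y|\le c_0/2$, and $y(x)$ is Lipschitz in $x$. We set $\hat c(x)=\check c(y(x))$ on this sphere and extend $\hat c$ as a positively homogeneous map of degree $1/2$. Since $Q$ is quadratic, $Q(\hat c(x))=x$ for all $x$.
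\end{proof}

\end{document}
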